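\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar\zeta}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pdv}[2]{\frac{\partial #1}{\partial #2}}

\title{The Exterior Derivative of ABS Lagrangian Multiforms in Closed Form:\\
Octahedron Equations and Spectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

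\begin{document}
\maketitle

\begin{abstract}
We give an exact off-shell formula for the exterior derivative of the triangle
Lagrangian 2-form of every equation of the ABS list, including Q4. Up to a
constant, it is a quadratic form in two multi-affine octahedron polynomials,
whose coefficients are integrals of explicit rational functions over a triangle.
This replaces the known double zero expansions, which are infinite series and
exclude Q4. We compute the discriminant of the quadratic form, deduce that the
double zero is nondegenerate, and determine the equations for which it contains
a single octahedron equation as a factor. Finally, we classify all regular
configurations on which the action is critical with respect to the lattice
parameters. Except for H1, Q1$_{\delta=0}$ and A1$_{\delta=0}$, this condition is
equivalent to the octahedron equations outside an explicit exceptional set. This
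answers a question of Richardson and Vermeeren on the spectrality property.
\end{abstract}

\section{Introduction}

In~\cite{RV2}, Richardson and Vermeeren compared four Lagrangian 2-forms for the
quad equations of the ABS list~\cite{ABS03}. They showed that the exterior
derivative of each, which is its action around an elementary cube, has a
\emph{double zero} on the corner equations. For the triangle 2-form of Lobb and
Nijhoff~\cite{LN}, they wrote this double zero in terms of the octahedron
polynomials of Boll, Petrera and Suris~\cite{BPS16}. Their work leaves two
problems open:
\begin{itemize}\itemsep=0pt
\item[(1)] For a linear quad equation the action is a product of two octahedron
polynomials. For the ABS equations only infinite Taylor series are obtained, and
Q4 is left out.
\item[(2)] For H1, varying a lattice parameter in the action produces an
octahedron equation. They ask how this \emph{spectrality property}
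(see~\cite{KS,Suris} for Lagrangian 1-forms) is related to the octahedron
equations in the other cases. A variational origin of the octahedron equations
was also asked for in~\cite[Section~7]{BPS16}.
\end{itemize}

Our first aim is to solve problem~(1). For every ABS equation we prove that,
near any regular solution $x^0$ of the corner equations,
\[ S-S(x^0)=d_{11}\Omega^2+2d_{12}\Omega\Omega'+d_{22}\Omega'^2 , \]
where $\Omega,\Omega'$ are octahedron polynomials and the $d_{ab}$ are integrals
of rational functions over a fixed triangle (Theorem~\ref{thm-main}). The bare
existence of a finite expansion follows from Taylor's theorem; the point is that
this one is explicit and uniform over the list. On solutions, its discriminant
is the reciprocal of a product of four biquadratics, up to a square. Hence the
double zero is nondegenerate. It has a polynomial factor, as in the linear case,
precisely for H1, Q1$_{\delta=0}$ and A1$_{\delta=0}$.

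Our second aim is to solve problem~(2). We find all regular solutions of the
equations obtained by varying the lattice parameters
(Theorem~\ref{thm-spec}). Apart from the three cases just named, these equations
are equivalent to the octahedron equations away from two explicit families of
configurations (Corollary~\ref{cor-spec}). In this sense the octahedron equations
are the Euler--Lagrange equations for the lattice parameters.

We build on the following work. The closure relation was established
in~\cite{LN,BS} on the quad equations and in~\cite{BPS14} on the corner
equations, and its dependence on branch cuts was analysed in~\cite{RV1}. We do
not use it. That the quad equations imply the parameter equations follows
from~\cite{BS}, see also~\cite{RV2}; our concern is the converse. A discrete
double zero was found earlier for the lattice Boussinesq equation~\cite{NZ}. Our
main tool is a pencil of quadrics in $\mathbb P^3$. Pencils of conics and
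quadrics have been used for Yang--Baxter maps~\cite{ABS04} and discrete
Painlev\'e equations~\cite{AlS}. Deriving dilogarithm identities from linearly
dependent divisors on a curve is a classical idea, going back to Abel, Rogers and
Bloch; see~\cite{Gon} for plane curves and~\cite{GKY} for a recent on-shell
application to Q4. To our knowledge, the off-shell formula given here is new.

The paper is organised as follows. In Section~\ref{sec-quad} we attach a pencil
of quadrics to each ABS equation. In Section~\ref{sec-octa} we write the corner
equations as a rank condition. Section~\ref{sec-double} contains the closed
formula and its consequences, as well as finite expansions for the other three
2-forms of~\cite{RV2}. Section~\ref{sec-spec} deals with spectrality.

\section{Quad equations}\label{sec-quad}

\subsection{Leg functions and the triangle action}

Every ABS equation has a three-leg form
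$\psi(u,u_i,\alpha_i)-\psi(u,u_j,\alpha_j)=\phi(u,u_{ij},\alpha_i-\alpha_j)$.
In suitable variables $x=f(X)$, $y=f(Y)$, the legs are the $X$-derivatives of
symmetric functions $L(x,y,\alpha)$ and $\Lambda(x,y,\alpha)$~\cite{ABS03,BS}.
We use the following normal forms:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{llll}
 & f(X) & \psi(x,y,\alpha) & \phi(x,y,\alpha)\\ \hline
{\rm H1} & X & y & \alpha/(x-y)\\
{\rm Q1}_0 & X & \phi & \alpha/(x-y)\\ \hline
{\rm H2} & X & \log(x+y+\alpha) & \log\frac{x-y+\alpha}{x-y-\alpha}\\
{\rm Q1}_1 & X & \phi & \log\frac{x-y+\alpha}{x-y-\alpha}\\
{\rm H3}_\delta & e^X & -\log(xy+\delta e^\alpha) & \log\frac{e^\alpha x-y}{x-e^\alpha y}\\
{\rm Q3}_0 & e^X & \phi & \log\frac{e^\alpha x-y}{x-e^\alpha y}\\
{\rm W} & \wp(X) & \phi &
 \log\frac{\sigma(X+Y+\alpha)\sigma(X-Y+\alpha)}{\sigma(X+Y-\alpha)\sigma(X-Y-\alpha)}
\end{array}
\]
We call the first two rows \emph{additive} and the others \emph{logarithmic}.
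In row W the Weierstrass invariants $g_2,g_3$ are arbitrary. Up to M\"obius
transformations and rescaling, this row is Q4 if the period lattice has rank
two~\cite{AS}, Q3$_{\delta\ne0}$ if it has rank one, and Q2 if it is trivial.
Equations A1$_\delta$ and A2 become Q1$_\delta$ and Q3$_0$ if $u$ is replaced by
$-u$, respectively $1/u$, on the odd sublattice~\cite{ABS03}. All results carry
over to them, so the table covers the whole list.

The legs $\psi$ and $\phi$ come with symmetric biquadratics $h(x,y,\alpha)$ and
$g(x,y,\alpha)$. We need them only up to factors depending on $\alpha$. In the
additive rows $g=(x-y)^2$, and $h=1$ for H1. In row W,
$g=(x-\wp(\alpha))^2(y-\wp(X+\alpha))(y-\wp(X-\alpha))$. In the other rows $h$
and $g$ are the products of numerator and denominator of $e^\psi$ and $e^\phi$.
If $\psi=\phi$, then $h=g$.

The triangle 2-form is
$L(u,u_i,\alpha_i)-L(u,u_j,\alpha_j)-\Lambda(u_i,u_j,\alpha_i-\alpha_j)$.
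Let $(i,j,k)$ run through the cyclic permutations of $(1,2,3)$, and put
$x_i=u_i$, $\bx_i=u_{jk}$ and $\beta=\alpha_1+\alpha_2+\alpha_3$. The action
around the cube is
\begin{equation}\label{S}
S=\sum_{(i,j,k)}\bigl(L(x_i,\bx_k,\alpha_j)-L(\bx_i,x_k,\alpha_j)
+\Lambda(x_i,x_j,\alpha_i-\alpha_j)-\Lambda(\bx_i,\bx_j,\alpha_i-\alpha_j)\bigr).
\end{equation}
It has one term for each edge of an octahedron with vertices $i$ and $\bi$, and
we attach to each edge the biquadratic of that term. The \emph{point inversion}
$x_i\leftrightarrow\bx_i$ changes the sign of $S$. The corner expressions at the
vertices $i$ are
\begin{equation}\label{corner}
\pdv{S}{X_i}=N_{ij}-N_{ik},\qquad
N_{ij}=\phi(x_i,x_j,\alpha_i-\alpha_j)-\psi(x_i,\bx_j,\beta-\alpha_i-\alpha_j),
\end{equation}
and those at $\bi$ follow by point inversion. The \emph{corner equations} state
that these expressions vanish, modulo $2\pi{\rm i}$ in the logarithmic rows.

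\begin{Definition}
A configuration $(x_1,\dots,\bx_3)\in\C^6$ is \emph{regular} if $dx/dX\neq0$ at
all six vertices and all twelve edge biquadratics are nonzero. We denote the set
of regular solutions of the corner equations by $\cY$.
\end{Definition}

Near $x^0\in\cY$ we fix holomorphic branches in~\eqref{S}. Following~\cite{RV1},
we add terms $2\pi{\rm i}\,\Theta X$ with $\Theta\in\mathbb Z$ at the vertices,
so that $dS=0$ at $x^0$. We still call the result $S$.

\subsection{A pencil of quadrics}

Let $z=(z_0,z_1,z_2,z_3)\in\C^4$ and $a=\alpha-\beta/2$. Put $t=e^\alpha$ for H3
and $t=e^a$ for Q3$_0$. To each row we attach a linear form
$\theta(x,\bx;\alpha)$ in $z$, which is affine in $x$ and in $\bx$:
\begin{align*}
{\rm H1}:\quad&\theta=z_0+xz_1+\bx z_2+(x\bx-\alpha)z_3,\\
{\rm H2}:\quad&\theta=z_0+(x+\alpha)z_1+(\bx+\alpha)z_2
 +\bigl((x-\alpha)(\bx-\alpha)-2\alpha\beta\bigr)z_3,\\
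{\rm H3}_\delta:\quad&\theta=tz_0+xz_1+\bx z_2+(tx\bx-\delta e^\beta/t)z_3,\\
{\rm Q1}_\delta:\quad&\theta=z_0-(x+\bx)z_1+(x\bx-\delta^2a^2)z_2-a(x-\bx)z_3,\\
{\rm Q3}_0:\quad&\theta=z_0-(tx+\bx/t)z_1-(x/t+t\bx)z_2+x\bx z_3,\\
{\rm W}:\quad&\theta=x\bx(z_2-2\wp_az_1+\wp_a^2z_0)
 -(x+\bx)\bigl(\wp_az_2+(\wp_a^2-\tfrac{g_2}4)z_1-(\tfrac{g_2}4\wp_a+\tfrac{g_3}2)z_0\bigr)\\
&\qquad+\tfrac12\wp'_a(x-\bx)z_3+\wp_a^2z_2+(\tfrac{g_2}2\wp_a+g_3)z_1
 +(\tfrac{g_2^2}{16}+g_3\wp_a)z_0 ,
\end{align*}
where $\wp_a=\wp(a)$ and $\wp_a'=\wp'(a)$. Let
$z(p)=\sigma(p)^4\bigl(1,\wp(p),\wp(p)^2,\wp'(p)\bigr)$. By the addition theorem,
the last form is characterised by
\begin{equation}\label{Wtheta}
\theta(z(p))=\sigma(p)^4(\wp(p)-\wp_a)^2\bigl(x-\wp(p-a)\bigr)\bigl(\bx-\wp(p+a)\bigr).
\end{equation}
We write $\zeta=\partial_x\theta$, $\bz=\partial_{\bx}\theta$ and
$\xi=\partial_x\partial_{\bx}\theta$. The quadratic form
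\[ q_\alpha=\theta\xi-\zeta\bz \]
does not depend on $x$ and $\bx$. As $\alpha$ varies with $\beta$ fixed, it stays
in a pencil spanned by two forms $q$ and $q'$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
 & q & q' & q_\alpha\\ \hline
{\rm H1} & z_0z_3-z_1z_2 & z_3^2 & q-\alpha q'\\
{\rm Q1}_0 & z_0z_2-z_1^2 & -z_3^2 & q-a^2q'\\
{\rm H2} & z_0z_3-z_1z_2 & z_3(\beta z_3-z_1-z_2) & q-2\alpha q'\\
{\rm Q1}_1 & z_0z_2-z_1^2 & \frac12(z_2^2-z_3^2) & q-2a^2q'\\
{\rm H3}_\delta & z_1z_2+\delta e^\beta z_3^2 & z_0z_3 & -q+t^2q'\\
{\rm Q3}_0 & z_0z_3-z_1^2-z_2^2 & z_1z_2 & q-(t^2+t^{-2})q'\\
{\rm W} & z_0z_2-z_1^2 & \frac12(z_3^2-4z_1z_2+g_2z_0z_1+g_3z_0^2)
 & \wp_a'^2\bigl(\wp(2a)q+\frac12q'\bigr)
\end{array}
\]
The first six rows are checked by expanding. In row W, equation~\eqref{Wtheta}
shows that $q_\alpha$ vanishes on the curve $z(p)$. The quadrics through this
curve are spanned by $q$ and $q'$, and it remains to compare the coefficients of
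$z_1^2$ and $z_3^2$.

Let $J$ change the sign of $z_3$ in rows Q1 and W, and exchange $z_1$ with $z_2$
in the other rows. Then
\begin{equation}\label{J}
\theta(\bx,x;\alpha)=\theta(x,\bx;\alpha)\circ J,\qquad
q\circ J=q,\qquad q'\circ J=q',\qquad \det J=-1 .
\end{equation}

Put $\theta_i=\theta(x_i,\bx_i;\alpha_i)$, and define $\zeta_i,\bz_i,\xi_i,q_i$
likewise. \emph{Throughout, the lattice parameters are generic}; in particular
$q_1,q_2,q_3$ are nondegenerate and pairwise non-proportional. We identify forms
with their zero sets in $\mathbb P^3$. The \emph{base curve} is
$\cB=\{q=q'=0\}$. The plane $\theta_i$ touches the quadric $q_i$ at the point
$o_i=\{\theta_i=\zeta_i=\bz_i=0\}$ and cuts it in the two lines
\[ \ell_i=\theta_i\wedge\bz_i,\qquad \ell_{\bi}=\theta_i\wedge\zeta_i . \]
The 2-form $\ell_i$ depends only on $x_i$, and $\ell_\bi$ only on $\bx_i$. If
$x_i$ and $\bx_i$ are allowed to be infinite, every tangent plane of $q_i$ occurs
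exactly once.

Next we introduce two points $z^\pm(x,\alpha)$. We list them with their values
under $\theta'=\theta(y,\by;\alpha')$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
 & z^\pm & \theta'(z^\pm)\\ \hline
{\rm H1} & z^+=(\alpha,0,-x,1) & \alpha-\alpha'-\by(x-y)\\
 & z^-=(x,-1,0,0) & x-y\\
{\rm Q1}_0 & z^+=(2ax,a,0,1) & (a-a')(x-\by)+(a+a')(x-y)\\
 & z^-=(x^2,x,1,0) & (x-y)(x-\by)\\
{\rm H2} & z^+=(x+\alpha,-1,0,0) & x-y+\alpha-\alpha'\\
 & z^-=(w^2+\beta w,-w-\beta,w,-1),\ w=x-\alpha
 & (x-y-\alpha+\alpha')(x+\by+\beta-\alpha-\alpha')\\
{\rm Q1}_1 & z^\pm=(w^2,w,1,\pm1),\ w=x\pm a & (x-y\pm(a-a'))(x-\by\pm(a+a'))\\
{\rm H3}_\delta & z^+=(0,-\delta e^\beta,t^2x^2,-tx) & (tx-t'y)(tx\by+\delta e^\beta/t')\\
 & z^-=(x/t,-1,0,0) & t'x/t-y\\
{\rm Q3}_0 & z^+=(t^2x^2,tx,0,1) & (tx-t'y)(tx-\by/t')\\
 & z^-=(x^2/t^2,0,x/t,1) & (x/t-y/t')(x/t-t'\by)\\
{\rm W} & z^\pm=z(a\pm X) & \text{see~\eqref{Wtheta}}
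\end{array}
\]

\begin{Lemma}\label{lem-legs}
For a regular configuration, let $z^\pm=z^\pm(x_i,\alpha_i)$.
\begin{itemize}\itemsep=0pt
\item[(a)] The points $z^\pm$ span $\ell_i$. In the logarithmic rows they lie on
$\cB$.
\item[(b)] For $j\ne i$, we have $N_{ij}=\theta_j(z^+)/\theta_j(z^-)$ in the
additive rows. In the logarithmic rows
$e^{N_{ij}}=c\,\theta_j(z^+)/\theta_j(z^-)$, where $c\neq0$ is independent of $j$.
\item[(c)] In the logarithmic rows, with $\dot z^+=dz^+/dX$ and any
$v,v'\in\C^4$,
\begin{equation}\label{norm}
\det(z^+,\dot z^+,v,v')=(dq\wedge dq')_{z^+}(v,v').
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For $y=x$ and $\alpha'=\alpha$, the last column of the table vanishes for all
$\by$, so $z^\pm\in\ell_i$. The two points are independent because
$dx/dX\neq0$. In the logarithmic rows $\theta'(z^\pm)$ is a function of $y$ times
a function of $\by$, so $q_{\alpha'}(z^\pm)=0$ for all $\alpha'$.

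(b) Compare the table with~\eqref{corner}, using $a-a'=\alpha-\alpha'$ and
$a+a'=-(\beta-\alpha-\alpha')$. In row W, note that~\eqref{Wtheta} equals
$\sigma(p-a+X)\sigma(p-a-X)\sigma(p+a+\bar X)\sigma(p+a-\bar X)$ up to a factor
independent of $p$.

(c) Both sides are 2-forms on $\C^4/\langle z^+,\dot z^+\rangle$, so one pair
$(v,v')$ suffices. Let $e_0,\dots,e_3$ be the standard basis. For H2, both sides
equal $1$ on $(e_2,e_3)$. For Q1$_1$, they equal $-1$ on $(e_0,e_3)$. For H3,
they equal $t^3x^3$ on $(e_0,e_1)$. For Q3$_0$, they equal $tx$ on $(e_0,e_2)$.
For W, they equal $\sigma^8\wp'$ on $(e_2,e_3)$.
\end{proof}

For an edge $vw$ of the octahedron, define $G_{vw}$ by
$\ell_v\wedge\ell_w=G_{vw}\,dz$, where $dz=dz_0\wedge\dots\wedge dz_3$. It
vanishes exactly when the two lines meet. Write $\bar v$ for the vertex opposite
to $v$. By~\eqref{J}, the polynomials $G_{vw}$ and $G_{\bar v\bar w}$ differ only
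by a sign:
\begin{equation}\label{Gsign}
G_{\bar v\bar w}(x,y)=-G_{vw}(x,y).
\end{equation}

\begin{Lemma}\label{lem-G}
$G_{vw}$ is a nonzero constant multiple of the biquadratic of the edge $vw$. In a
regular configuration, any two of the planes $\theta_i$ meet in a line that is
disjoint from $\cB$. Conversely, this property implies that all edge biquadratics
are nonzero.
\end{Lemma}

\begin{proof}
Evaluate $\theta'\wedge\bz'$ and $\theta'\wedge\zeta'$ on $(z^+,z^-)$ using the
table. Up to nonzero factors depending on $x$ and the parameters, the results are
$g(x,y,\alpha-\alpha')$ and $h(x,\by,\beta-\alpha-\alpha')$. So for $v=i$ the
quotient of $G_{vw}$ by the biquadratic depends on $x_v$ only. By~\eqref{Gsign}
the same is true for $v=\bi$. Exchanging $v$ and $w$ shows that the quotient is
constant. Finally, $q_i$ and $q_j$ span the pencil, so
$\theta_i\cap\theta_j\cap\cB=(\ell_i\cup\ell_\bi)\cap(\ell_j\cup\ell_\bj)$.
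\end{proof}

\section{Octahedron equations}\label{sec-octa}

Let $M=(\theta_i^m)$ be the $3\times4$ matrix of coefficients of
$\theta_1,\theta_2,\theta_3$. Its maximal minors are multi-affine in the six
fields. The next statement shows that they are octahedron polynomials in the
sense of~\cite{BPS16}.

\begin{Proposition}\label{prop-rank}
A regular configuration solves the corner equations if and only if
$\theta_1,\theta_2,\theta_3$ are linearly dependent. The corner equations at any
two adjacent vertices imply the other four.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem-legs}(b) and point inversion, the corner equation at
$v\in\{i,\bi\}$ says that $\theta_j$ and $\theta_k$ are linearly dependent on
$\ell_v$. If the three forms are dependent, this holds because $\theta_i$
vanishes on $\ell_v$. If they are independent, they have a single common point
$o$, and the corner equation at $v$ says that $o\in\ell_v$. For two adjacent
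vertices this contradicts $G_{vw}\neq0$.
\end{proof}

At $x^0\in\cY$ the matrix $M$ has rank two. Label its columns $m,n,r,r'$ so that
columns $m$ and $n$ are independent at $x^0$, and put
\begin{equation}\label{Omega}
c_i=\theta_j^m\theta_k^n-\theta_j^n\theta_k^m,\qquad
\eta=c_1\theta_1+c_2\theta_2+c_3\theta_3=\Omega z_r+\Omega'z_{r'} .
\end{equation}
Here $\Omega$ and $\Omega'$ are two of the maximal minors. Near $x^0$, the set
$\cY$ is given by $\Omega=\Omega'=0$. All $c_i$ are nonzero at $x^0$, because any
two of the $\theta_i$ are independent.

\begin{Lemma}\label{lem-Y}
The differentials $d\Omega$ and $d\Omega'$ are independent at $x^0$. The set
$\cY$ is smooth and irreducible of dimension four. A generic line in
$\mathbb P^3$ is the common line of $\theta_1,\theta_2,\theta_3$ for eight points
of $\cY$.
\end{Lemma}

\begin{proof}
At $x^0$ and modulo $\theta_1,\theta_2$, the derivatives of $\eta$ with respect
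to $\bx_1$ and $\bx_2$ are $c_1\bz_1$ and $c_2\bz_2$. They are independent since
$G_{12}\neq0$. So $\cY$ is smooth of pure dimension four.

By~\eqref{corner}, the corner equations at the vertices $1$ and $2$ determine
$\bx_2$ and $\bx_1$ uniquely from $(x_1,x_2,x_3,\bx_3)$. Hence $\cY$ injects into
$\C^4$. Each component has dense image, so there is at most one.

A generic line misses $\cB$ and lies in two tangent planes of each $q_i$. The
tangent planes with an infinite or excluded field value, and those common to two
of the quadrics, form finitely many one-parameter families. These contain only a
three-parameter family of lines. So for a generic line all eight choices of
planes are regular.
\end{proof}

\section{The double zero in closed form}\label{sec-double}

\subsection{A residue integral}

Let $A,B$ be linear forms that define a line disjoint from $\cB$, and let $P$ be
a quadratic form. Consider the Grothendieck residue at the origin of $\C^4$,
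\[ \langle P;A,B\rangle=\frac1{(2\pi{\rm i})^4}
\int_{|q|=|q'|=|A|=|B|=\varepsilon}\frac{P\,dz}{q\,q'AB}
=\Res\begin{bmatrix}P\,dz\\ q,q',A,B\end{bmatrix}. \]
We use its standard properties~\cite[Section~5.1]{GH}. It can be differentiated
under the integral sign. It vanishes if $P$ lies in the ideal of the
denominators. It is unchanged if the vector of denominators is multiplied by a
holomorphic matrix and the numerator by its determinant, provided the common zero
remains isolated.

The residue is an elementary rational function. Choose linear forms $y_1,y_2$
with $A\wedge B\wedge y_1\wedge y_2=dz$, and restrict $P,q,q'$ to $A=B=0$ as
binary forms in $y_1,y_2$. Then
\begin{equation}\label{explicit}
\langle P;A,B\rangle=\frac{\det(q,P,q')}{R},
\end{equation}
where the numerator is the determinant of coefficients in the basis
$y_1^2,y_1y_2,y_2^2$, and $R$ is the resultant of the restrictions of $q$ and
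$q'$. Indeed, both sides transform in the same way under changes of basis of the
line and of the pencil, and they agree for $q=y_1^2$, $q'=y_2^2$.

Let $\Delta=\{s_1,s_2,s_3\geq0,\ s_1+s_2+s_3=1\}$. For linear forms
$\vartheta_1,\vartheta_2,\vartheta_3$ with sum $\eta$, put
$A_i=\vartheta_i-s_i\eta$. We call the triple \emph{admissible} if $A_1=A_2=0$ is
a line disjoint from $\cB$ for all $s\in\Delta$. This is an open condition, and
for such triples we define
\[ \Phi(\vartheta_1,\vartheta_2,\vartheta_3)
=\int_\Delta\langle\eta^2;A_1,A_2\rangle\,ds_1\,ds_2 . \]
Since $A_1+A_2+A_3=0$, we have
$\langle P;A_1,A_2\rangle=\langle P;A_2,A_3\rangle$. Therefore $\Phi$ is
invariant under cyclic permutations.

\begin{Lemma}\label{lem-var}
The derivative of $\Phi$ with respect to $\vartheta_1$ in the direction of a
linear form $\omega$ is
\[ \int_0^1\langle\omega\eta;\vartheta_1,\vartheta_2-s\eta\rangle\,ds . \]
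In particular, $\Phi$ is locally unchanged when each $\vartheta_i$ is rescaled
separately.
\end{Lemma}

\begin{proof}
Write $\Phi=\int_\Delta\langle\eta^2;A_2,A_3\rangle\,ds_2\,ds_3$. Here
$\vartheta_1$ enters only through $\eta$. The derivative of $\eta^2/(A_2A_3)$ in
the direction $\omega$ is
\[ \frac{2\omega\eta}{A_2A_3}+\frac{s_2\omega\eta^2}{A_2^2A_3}
+\frac{s_3\omega\eta^2}{A_2A_3^2}
=\pdv{}{s_2}\frac{s_2\omega\eta}{A_2A_3}+\pdv{}{s_3}\frac{s_3\omega\eta}{A_2A_3}. \]
Take the residue and apply the divergence theorem. Only the side $s_2+s_3=1$
contributes. There $A_1=\vartheta_1$ and
$\langle\omega\eta;A_2,A_3\rangle=\langle\omega\eta;A_1,A_2\rangle$, which gives
the formula. For $\omega=\vartheta_1$ the integrand vanishes.
\end{proof}

\subsection{Triangle 2-form}

\begin{Theorem}\label{thm-main}
For any equation of the ABS list, including ${\rm Q}4$, let $x^0\in\cY$ and
define $c_i,\eta,\Omega,\Omega'$ by~\eqref{Omega}. Then, near $x^0$,
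\begin{equation}\label{main}
S-S(x^0)=\Phi(c_1\theta_1,c_2\theta_2,c_3\theta_3)
=d_{11}\Omega^2+2d_{12}\Omega\Omega'+d_{22}\Omega'^2,
\end{equation}
where
\begin{equation}\label{d}
\begin{pmatrix}d_{11}&d_{12}\\d_{12}&d_{22}\end{pmatrix}
=\int_\Delta\left\langle
\begin{pmatrix}z_r^2&z_rz_{r'}\\z_rz_{r'}&z_{r'}^2\end{pmatrix};
\,c_1\theta_1-s_1\eta,\ c_2\theta_2-s_2\eta\right\rangle ds_1\,ds_2 .
\end{equation}
The identity persists under analytic continuation along every path of regular
configurations for which $(c_1\theta_1,c_2\theta_2,c_3\theta_3)$ is admissible.
\end{Theorem}

\begin{proof}
At $x^0$ we have $\eta=0$, so the triple is admissible by Lemma~\ref{lem-G}, and
$\Phi=0$. The second equality in~\eqref{main} follows from~\eqref{Omega}. It
remains to show that $d\Phi=dS$. Both functions are cyclically symmetric, and
both are odd under point inversion; for $\Phi$ this follows from~\eqref{J}. So it
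is enough to differentiate with respect to $x=x_1$. We drop the index $1$ from
$\theta_1,\zeta_1,\bz_1,\xi_1$.

By Lemma~\ref{lem-var} we may treat the $c_i$ as constants, and
\[ \pdv{\Phi}{x}=\int_0^1\langle\zeta\eta;\theta,A\rangle\,ds,\qquad
A=c_2\theta_2-s\eta . \]
Choose $\tilde q$ in the pencil such that the change of basis from $(q,q')$ to
$(q_1,\tilde q)$ has determinant one. Since $q_1=\theta\xi-\zeta\bz$, the
transformation law gives
\[ \langle\zeta\eta;\theta,A\rangle
=\Res\begin{bmatrix}\zeta\eta\,dz\\ q_1,\tilde q,\theta,A\end{bmatrix}
=-\Res\begin{bmatrix}\eta\,dz\\ \theta,\bz,\tilde q,A\end{bmatrix}. \]
The last residue lives on $\ell_1$, whose points we write as $w_+z^++w_-z^-$.
Define $D$ by $\det(v,v',z^+,z^-)=D\,(\theta\wedge\bz)(v,v')$, and put
$A_\pm=A(z^\pm)$. The zero of $A$ on $\ell_1$ is $p=A_-z^+-A_+z^-$, and
\[ \langle\zeta\eta;\theta,A\rangle
=-D\Res\begin{bmatrix}\eta\,dw_+\wedge dw_-\\ \tilde q,A\end{bmatrix}
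=-D\,\frac{\eta(p)}{\tilde q(p)} . \]
Note that $\eta=-\partial_sA$. On $\ell_1$, the form $A$ runs from $c_2\theta_2$
at $s=0$ to $-c_3\theta_3$ at $s=1$.

In the additive rows we can take $\tilde q=q'$, which restricts to
$\kappa w_+^2$. The integrand is then $(D/\kappa)\,\partial_s(A_+/A_-)$. From the
tables, $(D,\kappa)=(-1,1)$ for H1 and $(D,\kappa)=(1,-1)$ for Q1$_0$. By
Lemma~\ref{lem-legs}(b), we get $\partial\Phi/\partial x=N_{12}-N_{13}$, as
required.

In the logarithmic rows $\tilde q$ restricts to $\kappa w_+w_-$ by
Lemma~\ref{lem-legs}(a). Here $\kappa\ne0$, since $\ell_1\not\subset\cB$ by
Lemma~\ref{lem-G}. The integrand is $-(D/\kappa)\,\partial_s\log(A_+/A_-)$, so
\[ \pdv{\Phi}{x}=\frac D\kappa\,(N_{12}-N_{13}), \]
on the branch that vanishes where $\eta=0$. To find $D/\kappa$, put
$\dot x=dx/dX$ and differentiate $\theta(z^+)=\bz(z^+)=0$ with respect to $X$.
This gives $\theta(\dot z^+)=-\dot x\,\zeta(z^+)$ and
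$\bz(\dot z^+)=-\dot x\,\xi(z^+)$. Hence
$(\theta\wedge\bz)(\dot z^+,v)=\dot x\,dq_1(v)$, with differentials taken at
$z^+$. Using~\eqref{norm}, $dq_1(z^-)=0$ and $d\tilde q(z^-)=\kappa$, we find
\[ D\dot x\,dq_1(v)=\det(\dot z^+,v,z^+,z^-)=\det(z^+,\dot z^+,v,z^-)
=(dq_1\wedge d\tilde q)(v,z^-)=\kappa\,dq_1(v). \]
Thus $D/\kappa=1/\dot x$, and $\partial\Phi/\partial X_1=\partial S/\partial X_1$.
The last claim follows because $\Phi$ is holomorphic on admissible triples.
\end{proof}

For all equations except Q4, the constant $S(x^0)$ is governed by the closure
relation of~\cite{RV1,RV2}. We make no claim about its value for Q4.

\subsection{Nondegeneracy and factorisation}

\begin{Corollary}\label{cor-hess}
On $\cY$ the coefficients~\eqref{d} are rational functions of the fields, and
\begin{equation}\label{disc}
d_{11}d_{22}-d_{12}^2=\Bigl(\frac{c_3}{c_1c_2}\Bigr)^{2}
\frac{C}{g(x_1,x_2)\,g(\bx_1,\bx_2)\,h(x_1,\bx_2)\,h(\bx_1,x_2)},
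\end{equation}
where $C\neq0$ depends only on the parameters, and the biquadratics carry the
parameters of their edges. Hence the Hessian of $S$ has rank exactly two at every
point of $\cY$. Near any such point, the six corner expressions generate the same
ideal of holomorphic functions as $\Omega$ and $\Omega'$.
\end{Corollary}

\begin{proof}
On $\cY$ we have $\eta=0$, so the integrand in~\eqref{d} does not depend on $s$
and is given by~\eqref{explicit} with $A=c_1\theta_1$, $B=c_2\theta_2$. If $q$
and $q'$ restrict to binary forms with coefficients $(a_0,a_1,a_2)$ and
$(b_0,b_1,b_2)$, then
$R=(a_0b_2-a_2b_0)^2-(a_0b_1-a_1b_0)(a_1b_2-a_2b_1)$ and
\[ \langle y_1^2\rangle\langle y_2^2\rangle-\langle y_1y_2\rangle^2
=\frac{(a_1b_2-a_2b_1)(a_0b_1-a_1b_0)-(a_0b_2-a_2b_0)^2}{R^2}=-\frac1R . \]
Since $A\wedge B\wedge z_r\wedge z_{r'}=\pm c_1c_2c_3\,dz$ and $\Delta$ has area
$\frac12$, it follows that
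\begin{equation}\label{discR}
d_{11}d_{22}-d_{12}^2=-\frac{(c_1c_2c_3)^2}{4R}.
\end{equation}
Up to a constant, $R$ is the resultant of $\zeta_1\bz_1$ and $\zeta_2\bz_2$ on the
line, which is $\pm(c_1c_2)^4G_{12}G_{1\bar2}G_{\bar12}G_{\bar1\bar2}$. Now
Lemma~\ref{lem-G} gives~\eqref{disc}.

The statement about the rank follows from Lemma~\ref{lem-Y}. Differentiating
\eqref{main} shows that the gradient of $S$ is a holomorphic $6\times2$ matrix of
rank two applied to $(\Omega,\Omega')$. This proves the equality of ideals.
\end{proof}

\begin{Example}
For H1, take $(m,n,r,r')=(0,1,2,3)$. Then $c_i=x_k-x_j$ and
\[ \Omega=\sum_ic_i\bx_i,\qquad \Omega'=\sum_ic_i(x_i\bx_i-\alpha_i). \]
On $\cY$ put $\gamma=(\bx_2-\bx_1)/(x_2-x_1)$. On the line
$\theta_1=\theta_2=0$ we have $q=\gamma z_2^2+bz_2z_3+(\cdots)z_3^2$ with
$b=\gamma(x_1+x_2)+(\alpha_1-\alpha_2)/c_3$. Therefore, on $\cY$,
\[ d_{11}=-\frac{b}{2\gamma^2c_1c_2c_3},\qquad
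d_{12}=\frac1{2\gamma c_1c_2c_3},\qquad d_{22}=0 . \]
From these values we get
$\partial_{\bx_1}\partial_{\bx_2}S=2c_1c_2\bigl(d_{11}+(x_1+x_2)d_{12}\bigr)
=-(\alpha_1-\alpha_2)/(\bx_1-\bx_2)^2$.
This agrees with the term $-(\alpha_1-\alpha_2)\log(\bx_1-\bx_2)$ in~\eqref{S}.
\end{Example}

The vanishing of $d_{22}$ in this example means that part of the factorisation
seen in the linear case survives. This is exceptional.

\begin{Proposition}\label{prop-factor}
Let $x^0\in\cY$. There is a polynomial $K$, vanishing on $\cY$ and with $dK\ne0$
at $x^0$, that divides $S-S(x^0)$ near $x^0$, if and only if the equation is
${\rm H}1$, ${\rm Q}1_0$ or ${\rm A}1_0$. For ${\rm H}1$ and ${\rm Q}1_0$ one can
take
\[ K=\det(1,\,x_i,\,\bx_i)_{i=1,2,3}\qquad\text{and}\qquad
K=\det(1,\,x_i+\bx_i,\,x_i\bx_i)_{i=1,2,3}, \]
respectively.
\end{Proposition}

\begin{proof}
In the additive rows $q'=\pm z_3^2$, so every line in the plane $z_3=0$ meets
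$\cB$. By Lemma~\ref{lem-G}, the first three columns of $M$ therefore have rank
two at $x^0$, and we can choose $r'=3$. Then $d_{22}$ vanishes identically,
because $z_3^2$ lies in the ideal of the denominators. So $\Omega=\pm K$ divides
$S-S(x^0)$.

Conversely, suppose that $K$ exists in a logarithmic row. On $\cY$, the form $dK$
is a combination of $d\Omega$ and $d\Omega'$ with rational coefficients, and it
divides the Hessian. A binary quadratic form with a linear factor has a square
discriminant. By~\eqref{discR}, $R$ is then a square in the function field of
$\cY$.

By~\eqref{norm}, a generic point $z^+$ is a smooth point of $\cB$, at which $dq$
and $dq'$ are independent. A generic line through it meets $\cB$ nowhere else and
is tangent to no $q_i$. Move this line in a generic holomorphic family with
parameter $\tau$. The resultant of $q$ and $q'$ on the moving line, computed in a
holomorphic basis, has a simple zero at $\tau=0$. The tangent planes through the
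line can be chosen holomorphically in $\tau$, and by Lemma~\ref{lem-Y} they give a
meromorphic arc in $\cY$. A change of basis on the line multiplies the resultant
by a fourth power, so $R$ has odd order along this arc. Such arcs fill an open
subset of $\cY$, hence $R$ is not a square.
\end{proof}

The two equations $K=0$ are the lattice KP and Schwarzian KP equations. That they
follow from the corner equations is known~\cite{BPS14}. The proposition shows that
each of them alone already makes the action locally constant.

\subsection{Cross, cross-square and trident 2-forms}

For the other 2-forms of~\cite{RV2}, a finite expansion is much easier to obtain.
Let $P$ be a multi-affine polynomial, and let $x,y$ be two of its variables. Let
$F$ be holomorphic near a point $p^0$ where $P=0$ and $P_xP_y\neq0$, and suppose
that $dF=0$ on $P=0$. Then
\begin{equation}\label{rem}
F-F(p^0)=P^2\int_\Delta\frac{F_{xy}(x',y')}{P_xP_y-s_1PP_{xy}}\,ds_1\,ds_2,\qquad
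x'=x-\frac{s_1P}{P_x},\quad y'=y-\frac{s_2PP_x}{P_xP_y-s_1PP_{xy}} .
\end{equation}
Indeed, $P(x',y')=(1-s_1-s_2)P$. So the right-hand side is the integral of
$F_{xy}\,dx'\,dy'$ over the triangle with corner $(x,y)$ whose opposite side lies
on $P=0$. Integrating first in $y'$ and then in $x'$ gives the left-hand side.

By the three-leg forms~\cite{BS,RV2}, this applies with $(x,y)=(u,u_{ij})$ in two
situations, once the integer terms are added and provided the biquadratics are
nonzero:
\begin{itemize}\itemsep=0pt
\item $F$ is the cross-square Lagrangian of one face, $P$ is its quad polynomial,
and $F_{xy}=-\Lambda_{xy}$;
\item $F$ is the part of the cross action on one tetrahedron, $P$ is its
tetrahedron polynomial, and $F_{xy}=\Lambda_{xy}$.
\end{itemize}
In every row $\Lambda_{xy}$ is a constant multiple of $1/g$, so the integrands
are rational. Up to constants, the cross-square action is thus a signed sum of six
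terms~\eqref{rem}, the cross action is a difference of two, and the trident action
is half the sum of these two actions. This includes Q4.

\section{Spectrality}\label{sec-spec}

By~\cite[Lemma~3]{BS}, in the logarithmic rows one can choose $L$ and $\Lambda$ so
that $\partial_\alpha L=\log h$ and $\partial_\alpha\Lambda=\log g$, up to a
function of $\alpha$ and a term $k(X)+k(Y)$ with the same $k$ in both. These extra
terms cancel in~\eqref{S}. Hence $\partial S/\partial\alpha_j\equiv0$ modulo
$2\pi{\rm i}$ for all $j$ if and only if
\begin{equation}\label{spec}
\frac{h(x_i,\bx_k)}{h(\bx_i,x_k)}\,\frac{g(x_j,x_k)}{g(\bx_j,\bx_k)}\,
\frac{g(\bx_i,\bx_j)}{g(x_i,x_j)}=1\qquad\text{for all cyclic }(i,j,k).
\end{equation}
This is criticality with respect to the parameters of the action extended by the
integer terms $2\pi{\rm i}\,\Xi_j\alpha_j$ of~\cite{RV1}. We call~\eqref{spec} the
\emph{parameter equations}. In the additive rows, $\partial S/\partial\alpha_j$ is
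half a logarithm of the same expression.

A point $o$ is called a \emph{centre} if it lies on none of the $q_i$ and has the
same polar plane with respect to all three. This means that
$dq_i|_o=2q_i(o)\pi$ for one linear form $\pi$. The reflection
$z\mapsto z-2\pi(z)o$ then preserves $q$ and $q'$.

\begin{Theorem}\label{thm-spec}
A regular configuration satisfies the parameter equations if and only if at least
one of the following holds:
\begin{itemize}\itemsep=0pt
\item[(a)] it satisfies the octahedron equations $\operatorname{rank}M=2$;
\item[(b)] the planes $\theta_1,\theta_2,\theta_3$ pass through a common centre;
\item[(c)] the points $o_1,o_2,o_3$ lie on two distinct planes that are conjugate
with respect to each of $q_1,q_2,q_3$.
\end{itemize}
\end{Theorem}

\begin{proof}
We first translate~\eqref{spec} into geometry. By Lemma~\ref{lem-G}
and~\eqref{Gsign}, each quotient of biquadratics on opposite edges equals
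$-G_{vw}/G_{\bar v\bar w}$. Choose nonzero $\rho_1,\rho_2,\rho_3$ with
$\rho_i\rho_j=-G_{ij}/G_{\bi\bj}$. Then~\eqref{spec} reads
$-G_{i\bar k}/G_{\bi k}=\rho_i/\rho_k$. So the parameter equations hold if and
only if there are nonzero $\rho_i$ such that
\[ G_{ij}+\rho_i\rho_jG_{\bi\bj}=0,\qquad
\rho_jG_{i\bj}+\rho_iG_{\bi j}=0\qquad(i\ne j). \]
Consider the lines
\[ n_i^\pm=\ell_i\pm\rho_i\ell_\bi=\theta_i\wedge(\bz_i\pm\rho_i\zeta_i). \]
They lie in the plane $\theta_i$ and cross at $o_i$. The conditions above say that
$n_i^+\wedge n_j^+=n_i^-\wedge n_j^-=0$. Three lines meet pairwise exactly when
they are concurrent or coplanar. Thus~\eqref{spec} holds if and only if, for some
nonzero $\rho_i$,
\begin{equation}\label{geom}
\text{each of the triples $(n_1^+,n_2^+,n_3^+)$ and $(n_1^-,n_2^-,n_3^-)$ is
concurrent or coplanar.}
\end{equation}
We will also use that, for any point $o\in n_i^+$,
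\begin{equation}\label{polar}
dq_i|_o=\xi_i(o)\theta_i-\zeta_i(o)(\bz_i-\rho_i\zeta_i),\qquad
q_i(o)=\rho_i\zeta_i(o)^2 .
\end{equation}

\emph{Sufficiency of (a).} The common line of the three planes misses $\cB$, so it
has a basis $p^+,p^-$ in which $q$ and $q'$ are both diagonal. On this line
$q_i=-\zeta_i\bz_i$, hence
$\zeta_i(p^+)\bz_i(p^-)+\zeta_i(p^-)\bz_i(p^+)=0$. Neither $\zeta_i$ nor $\bz_i$
vanishes on the whole line, since a line contained in $q_i$ meets $\cB$. So there
is a $\rho_i\neq0$ with $(\bz_i\pm\rho_i\zeta_i)(p^\pm)=0$. Both triples are then
concurrent.

\emph{Sufficiency of (b).} At the centre $o$ we have
$\zeta_i(o)\bz_i(o)=-q_i(o)\neq0$. Put $\rho_i=-\bz_i(o)/\zeta_i(o)$. Then all
$n_i^+$ pass through $o$, and by~\eqref{polar} all $n_i^-$ lie in the polar plane
$\pi$.

\emph{Sufficiency of (c).} Two planes through $o_i$ can be written as
$\pi^\pm\equiv\lambda^\pm\bz_i+\mu^\pm\zeta_i$ modulo $\theta_i$. Since
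$q_i=\theta_i\xi_i-\zeta_i\bz_i$, they are conjugate for $q_i$ if and only if
\begin{equation}\label{conj}
\lambda^+\mu^-+\lambda^-\mu^+=0 .
\end{equation}
The line $\pi^+\cap\pi^-$ contains $o_j\in\ell_j$, so by regularity it is neither
$\ell_i$ nor $\ell_\bi$. Hence $(\lambda^+,\lambda^-)$ and $(\mu^+,\mu^-)$ are
nonzero, and~\eqref{conj} gives $\mu^\pm=\pm\rho_i\lambda^\pm$ with $\rho_i\ne0$.
Thus $n_i^\pm\subset\pi^\pm$, and both triples are coplanar.

\emph{Necessity.} Assume~\eqref{geom} and suppose that (a) fails. Then the three
planes have a single common point $o$, and a concurrent triple must meet at $o$.
By regularity, $o=o_i$ for at most one $i$. In particular, the two triples are not
both concurrent.

Suppose both are coplanar, in planes $\pi^\pm$. These planes are distinct, for
otherwise they would coincide with every $\theta_i$. They contain all $o_i$ and
satisfy~\eqref{conj}. This is case~(c).

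In the remaining case we may change the signs of all $\rho_i$ to arrange that the
$n_i^+$ pass through $o$ and the $n_i^-$ lie in a plane $\pi$. For at least two
indices $o\notin n_i^-$. If $\pi$ contained $o$, it would coincide with $\theta_i$
for both of them, which is impossible. So we can normalise $\pi(o)=1$. Now
$o\notin n_i^-$ for all $i$, so $\zeta_i(o)\neq0$, and~\eqref{polar} gives
$q_i(o)\neq0$ and
\[ dq_i|_o=b_i\theta_i+2q_i(o)\pi \]
for some numbers $b_i$. There is a relation $\sum_i\nu_iq_i=0$ with all
$\nu_i\ne0$. It implies $\sum_i\nu_ib_i\theta_i=0$. The $\theta_i$ are
independent, so all $b_i$ vanish and $o$ is a centre. This is case~(b).
\end{proof}

Let $\mathcal U$ be the Zariski open set of regular configurations for which
$o_1,o_2,o_3$ are not collinear, and no common point of
$\theta_1,\theta_2,\theta_3$ is a singular point of a quadric of the pencil.

\begin{Corollary}\label{cor-spec}
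For every ABS equation other than ${\rm H}1$, ${\rm Q}1_0$ and ${\rm A}1_0$, the
set $\mathcal U\cap\cY$ is dense in $\cY$. On $\mathcal U$, the following are
equivalent:
\begin{itemize}\itemsep=0pt
\item[(i)] the action is critical with respect to the lattice parameters;
\item[(ii)] the action is critical with respect to the fields;
\item[(iii)] the octahedron equations hold.
\end{itemize}
Criticality is understood modulo $2\pi{\rm i}$.
\end{Corollary}

\begin{proof}
A centre $o$ is a singular point of $q_1(o)q_2-q_2(o)q_1$. So cases (b) and (c) do
not occur in $\mathcal U$, and the equivalence follows from
Theorem~\ref{thm-spec} and Proposition~\ref{prop-rank}.

Since $\cY$ is irreducible, it remains to find one point of $\mathcal U\cap\cY$.
The pencil has finitely many singular members. None has rank one, because on
$\ell_1$ every member not proportional to $q_1$ restricts to a nonzero multiple
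of $w_+w_-$. The singular points therefore lie on finitely many lines, which a
generic line avoids.

Consider the eight solutions that Lemma~\ref{lem-Y} attaches to a generic line.
The two possible points $o_i$ span the polar of this line with respect to $q_i$.
If all eight triples $(o_1,o_2,o_3)$ were collinear, the line through any choice
of $o_1$ and $o_2$ would contain both choices of $o_3$. The polars with respect to
$q_1$ and $q_3$ would then coincide. For a generic line this forces $q_1$ and
$q_3$ to be proportional, a contradiction.
\end{proof}

Neither restriction in the corollary can simply be dropped. The
$(-1)$-eigenvector of $J$ is a centre, and it lies on all three planes when
$x_i=\bx_i$ for all $i$. These configurations satisfy the parameter equations.
Generically they are not solutions, because each $\theta(x_i,x_i;\alpha_i)$ traces
out a nondegenerate conic. In the additive rows, the pencil contains the double
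plane $z_3^2$, and a generic point of that plane is a centre. The parameter
equations then hold on the whole hypersurface $K=0$ of
Proposition~\ref{prop-factor}. This explains why only the lattice KP equation was
obtained for H1 in~\cite{RV2}.

\section{Conclusion}

We described the corner equations of the triangle 2-form as the condition that
three tangent planes, to three quadrics of a pencil, share a line. Away from
solutions, the action around the cube is an integral of a rational function over a
triangle. This gives a finite and nondegenerate double zero in the octahedron
polynomials for the entire ABS list. The same geometry shows that, apart from
H1, Q1$_{\delta=0}$ and A1$_{\delta=0}$, varying the lattice parameters and
varying the fields lead generically to the same equations.

Our results concern generic lattice parameters and regular configurations on a
single cube. We have not studied singular solutions, or the value of the constant
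$S(x^0)$ for Q4. The variational formula of Lemma~\ref{lem-var} holds for any
pencil with a nondegenerate member, so it would be interesting to know whether it
also applies to asymmetric systems of quad equations.

\end{document}
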